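\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\comp}{m^\star}

\title{A short proof of the optimal rates of approximation\\ by finite Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma, Wu and Yang determined how many components are needed to approximate a Gaussian location mixture whose mixing distribution is compactly supported or sub-Weibull. We give a short, self-contained proof of their main theorems. The lower bounds for both families, in every regime of the parameters, come from a single inequality. It rests on the observation that for a mixture $f$ with $m$ components the kernel $f(\frac{x+y}{2})e^{-(x-y)^2/8}$ has rank at most $m$, whereas for a wider Gaussian density its eigenvalues form a geometric sequence. The proof uses Cauchy--Schwarz, the completion of a square and a dimension count. It also closes the gap between the known bounds for sub-Weibull families of small scale.
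\end{abstract}

\section{Introduction}
\label{sec:intro}

Adding standard Gaussian noise to a random variable with distribution $P$ produces the mixture density
\[
f_P(x)=\int\phi(x-\theta)\,dP(\theta),\qquad \phi(x)=\frac{1}{\sqrt{2\pi}}e^{-x^2/2}.
\]
Let $\calA_m$ be the set of distributions on $\R$ with support of size at most $m$. For a loss $d$ and a family $\calP$ of mixing distributions, put
\[
\comp(\epsilon,\calP,d)\triangleq\sup_{P\in\calP}\,\min\{m\ge1:\ d(f_Q,f_P)\le\epsilon\text{ for some }Q\in\calA_m\}.
\]
This is the number of components that suffices to approximate every mixture from the family to accuracy $\epsilon$. It enters the entropy bounds for Gaussian mixtures \cite{GV01,Zhang09} and the study of finite constellations for Gaussian channels \cite{WV10}. Its order was found by Ma, Wu and Yang \cite{MWY}. Most of their work goes into the lower bound, and that is the part for which we offer a new argument.

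\subsection{Main results}

The losses are those of \cite{MWY}. They include $\TV^2$, the squared Hellinger distance, $\KL$ and $\chi^2$.

\begin{assumption}
\label{as:d}
For some constants $c,c'>0$ and all densities $f,g$,
\[
c\,\TV(f,g)^2\le d(f,g)\le c'\chi^2(f\|g).
\]
\end{assumption}

Throughout, $d$ satisfies Assumption~\ref{as:d}, $c_1\in(0,\frac12)$ is fixed, and
\[
\epsilon\in(0,\tfrac12],\qquad L\triangleq\log\frac1\epsilon .
\]
The first result is \cite[Theorem 1]{MWY}. Let $\calP_\infty(M)$ be the family of distributions supported on $[-M,M]$.

\begin{theorem}
\label{thm:bdd}
If $0<M\le\epsilon^{-c_1}$, then
\[
\comp(\epsilon,\calP_\infty(M),d)\asymp\frac{L}{\log(1+\sqrt L/M)}\vee1 .
\]
\end{theorem}

For $0<\alpha<\infty$, the sub-Weibull family of scale $\beta$ is
\[
\calP_\alpha(\beta)\triangleq\Big\{P:\int e^{(|\theta|/\beta)^\alpha}\,dP(\theta)\le2\Big\}.
\]
Equivalently, the Orlicz norm associated with $e^{x^\alpha}-1$ is at most $\beta$. The next result contains \cite[Theorem 2]{MWY}.

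\begin{theorem}
\label{thm:tail}
If $0<\alpha<\infty$ and $0<\beta\le\epsilon^{-c_1}$, then
\begin{equation}
\label{eq:tail}
\comp(\epsilon,\calP_\alpha(\beta),d)\asymp_\alpha\frac{L}{\log\big(1+\beta^{-1}L^{\frac{\alpha-2}{2\alpha}}\big)}\vee1 .
\end{equation}
In particular, $\comp(\epsilon,\calP_\alpha(\beta),d)\gtrsim_\alpha\beta L^{\frac{2+\alpha}{2\alpha}}$, and this is the exact order when $\beta\gtrsim L^{\frac{\alpha-2}{2\alpha}}$.
\end{theorem}

In both theorems the restriction on the scale is used only for the lower bound.

Here is the idea of that bound. With a mixture $f_P$ we associate the kernel
\[
K_P(x,y)\triangleq f_P\Big(\frac{x+y}{2}\Big)e^{-(x-y)^2/8}.
\]
Each atom of $P$ contributes a kernel of rank one, and the operator norm of $K_P-K_Q$ is at most $4\,\TV(f_P,f_Q)$. For $P=N(0,\sigma^2)$ the eigenvalues are $(1-r)r^k$, $k\ge0$, where $r=\frac{\sqrt{1+\sigma^2}-1}{\sqrt{1+\sigma^2}+1}$. It follows that
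\begin{equation}
\label{eq:intro-key}
\TV(f_Q,f_{N(0,\sigma^2)})\ge\tfrac14(1-r)r^m\qquad\text{for all }\sigma>0,\ m\ge1,\ Q\in\calA_m .
\end{equation}
Now $\log\frac1r\asymp\log(1+\frac1\sigma)$, and a Gaussian with $\sigma\asymp M/\sqrt L$ lives on $[-M,M]$ up to mass $O(\epsilon)$. This gives the rate in Theorem~\ref{thm:bdd} with no distinction of regimes. Giving the same Gaussian a small weight yields Theorem~\ref{thm:tail}.

\subsection{Comparison with previous results}

The lower bounds of \cite{MWY} start from low-rank approximation of moment matrices, and their smallest eigenvalues are estimated case by case. For $m\lesssim M^2$, and for sub-Weibull families, the estimate comes from a wrapped density. For $m\gtrsim M^2$ that estimate is insufficient, and two substitutes are given. One combines a weighted Hankel matrix, the coefficients of Legendre polynomials and a reverse inequality between divergences from \cite{JPW23}. The other uses orthogonal polynomials on a circular arc, Szeg\H{o}'s recurrence and Chebyshev polynomials.

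We keep from \cite{MWY} the principle that few atoms force low rank. The difference is that $K_P$ is read directly from the mixture density, and its eigenvalues are known exactly. There is no deconvolution, no frequency to tune and no estimate of polynomial coefficients. Lemmas~\ref{lem:form} and~\ref{lem:spectrum} below replace all the arguments just listed.

Two improvements come at no extra cost. First, the lower bound in \cite[Theorem 2]{MWY} is $\beta L^{\frac{2+\alpha}{2\alpha}}$. It meets the upper bound only when $\beta\gtrsim L^{\frac{\alpha-2}{2\alpha}}$, which fails, for example, for fixed $\alpha>2$ and $\beta$ as $\epsilon\to0$. The rate \eqref{eq:tail} covers the remaining range. Second, for Gaussian $P$ the lower bound in \cite[Section 4.2]{MWY} has exponent $\pi m/\sigma$, whereas \eqref{eq:intro-key} has exponent $2m\operatorname{arsinh}(1/\sigma)\le2m/\sigma$.

Our upper bound is not new in method. It is the local moment matching of \cite{Zhang09,MWY}, with Carath\'eodory's theorem used as in \cite{GV01} and the $\chi^2$ estimate of \cite[Lemma 9]{WY20}. We prove it in full, with one choice of parameters for all cases.

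\subsection{Related work}

Reading the order of a mixture from a rank is an old idea; see Lindsay \cite{Lindsay89} for moment matrices. Versions with integral operators appear in \cite{KM21}, for conditionally independent observations, and in \cite{GN26}, for a Toeplitz operator built from the characteristic function. Nonnegative test functions that vanish at the nodes of an approximant are classical in quadrature theory. Darrow \cite{Darrow26} recently used them to prove lower bounds for exponential sums.

The identity behind $K_P$ is the splitting of one Gaussian observation into two independent noisier ones, known as data fission \cite{LDWR}. It is applied to learning mixtures in \cite{DD26}. The geometric spectrum in Lemma~\ref{lem:spectrum} is that of Mehler's kernel \cite{Mehler}. It is familiar from the study of Gaussian kernels under Gaussian measures \cite{ZWRM98,SBY08}. It is also the spectrum of a thermal state in quantum optics, where finite constellations are studied in \cite{LRS16}. We claim only the use of these facts to obtain \eqref{eq:intro-key} and the main theorems, which we have not seen elsewhere.

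\subsection{Organization}

Section~\ref{sec:prelim} merges the two theorems into one statement. Sections~\ref{sec:UB} and~\ref{sec:LB} prove its upper and lower halves, independently of each other. Section~\ref{sec:app} records two further consequences of the converse.

\subsection{Notations}

Logarithms are natural and $a\vee b=\max\{a,b\}$. We write $\TV(f,g)=\frac12\int|f-g|$ and $\chi^2(f\|g)=\int(f-g)^2/g=\int f^2/g-1$. The inner product and norm of real $L^2(\R)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $Z\sim N(0,1)$. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $c,c',c_1$, and also on $\alpha$ when it appears as a subscript.

\section{Preliminaries}
\label{sec:prelim}

For $t,M>0$ define
\[
R(t,M)\triangleq\frac{t}{\log(1+\sqrt t/M)}\vee1 .
\]
Since $\log(1+ax)\le a\log(1+x)$ for $a\ge1$ and $x\ge0$, changing $t$ or $M$ by a constant factor changes $R$ by at most a constant factor. Since $\log(1+x)\le x$,
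\begin{equation}
\label{eq:R}
R(t,M)\ge M\sqrt t .
\end{equation}
The reverse inequality holds up to a constant when $M\gtrsim\sqrt t\gtrsim1$.

With the convention $1/\infty=0$, we shall prove that for every $\alpha\in(0,\infty]$,
\begin{equation}
\label{eq:goal}
\comp(\epsilon,\calP_\alpha(\beta),d)\asymp_\alpha R(L,\beta L^{1/\alpha}),\qquad 0<\beta\le\epsilon^{-c_1}.
\end{equation}
For $\alpha=\infty$ this is Theorem~\ref{thm:bdd}. For $\alpha<\infty$ it is \eqref{eq:tail}, and the last sentence of Theorem~\ref{thm:tail} then follows from \eqref{eq:R} and its reverse.

We also use a standard form of Carath\'eodory's theorem. \emph{If $P$ is supported on a compact interval $I$ and $n\ge1$, then some $Q\in\calA_n$ supported on $I$ has the same moments as $P$ of orders $0,\dots,n-1$.} Indeed, the moment vector of $P$ lies in the convex hull of the compact set $\{(\theta,\dots,\theta^{n-1}):\theta\in I\}\subset\R^{n-1}$, so it is a convex combination of at most $n$ of its points.

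\section{Achievability via local moment matching}
\label{sec:UB}

We first approximate on one interval, and then cut the bulk of $P$ into intervals of a suitable length.

\subsection{Distributions on one interval}

\begin{lemma}
\label{lem:local}
Let $P$ be supported on a closed interval of length $\ell$, and let $n\ge1$. There is $Q\in\calA_n$ such that, for all $z\ge1$,
\[
\chi^2(f_Q\|f_P)\le4z^{-n}e^{(z+1/2)\ell^2}.
\]
\end{lemma}

\begin{proof}
Translate $P$ to have mean zero, so that the interval lies in $[-\ell,\ell]$. Take $Q$ from Carath\'eodory's theorem and put $\nu=Q-P$. By Jensen's inequality,
\[
f_P(x)=\phi(x)\int e^{x\theta-\theta^2/2}\,dP(\theta)\ge\phi(x)e^{-\ell^2/2}.
\]
Since $\int\phi(x-\theta)\phi(x-\theta')/\phi(x)\,dx=e^{\theta\theta'}$, we obtain
\[
e^{-\ell^2/2}\chi^2(f_Q\|f_P)\le\iint e^{\theta\theta'}\,d\nu(\theta)\,d\nu(\theta')
=\sum_{j\ge n}\frac{(\int\theta^j\,d\nu)^2}{j!}
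\le4\sum_{j\ge n}\frac{\ell^{2j}}{j!}\le4z^{-n}e^{z\ell^2}.\qedhere
\]
\end{proof}

\subsection{Distributions with light tails}

\begin{proposition}
\label{prop:ub}
Let $t\ge2$ and $M>0$, and suppose that $P([-M,M])\ge1-2e^{-t}$. Then some $Q$ with at most $28R(t,M)$ atoms satisfies $\chi^2(f_Q\|f_P)\le12e^{-t}$.
\end{proposition}

\begin{proof}
Cut $[-M,M]$ into $J=\lceil2M/\sqrt t\,\rceil$ disjoint intervals of length $\ell=2M/J\le\sqrt t$. Put
\[
z=1+\sqrt t/\ell\ge2,\qquad n=\lceil4t/\log z\rceil .
\]
Discard the intervals of mass zero. Let $p_i$ be the mass of the $i$th remaining interval, and $P_i$ the conditional distribution on it. As $(z+\frac12)\ell^2\le\frac52t$ and $z^{-n}\le e^{-4t}$, Lemma~\ref{lem:local} gives $Q_i\in\calA_n$ with $\chi^2(f_{Q_i}\|f_{P_i})\le4e^{-t}$.

Let $p=\sum_ip_i$ and $Q=p^{-1}\sum_ip_iQ_i$. From $f_P\ge\sum_ip_if_{P_i}$ and Cauchy--Schwarz,
\[
1+\chi^2(f_Q\|f_P)=\int\frac{f_Q^2}{f_P}\le\frac1{p^2}\sum_ip_i\int\frac{f_{Q_i}^2}{f_{P_i}}
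\le\frac{1+4e^{-t}}{1-2e^{-t}}\le1+12e^{-t}.
\]

The distribution $Q$ has at most $Jn$ atoms. If $J=1$, then $\ell=2M$ and $n\le5R(t,2M)\le10R(t,M)$. If $J\ge2$, then $J\le4M/\sqrt t$ and $n\le7t$, so $Jn\le28M\sqrt t\le28R(t,M)$ by \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
Take $t=L+\log(12(c'\vee1))$ and $M=\beta t^{1/\alpha}$, so that $t\ge2$ and $t\asymp L$. Every $P\in\calP_\alpha(\beta)$ has mass at most $2e^{-t}$ outside $[-M,M]$. This is Markov's inequality if $\alpha<\infty$, and is trivial if $\alpha=\infty$. Proposition~\ref{prop:ub} gives $Q$ with $d(f_Q,f_P)\le12c'e^{-t}\le\epsilon$, and its number of atoms is at most $28R(t,M)\lesssim_\alpha R(L,\beta L^{1/\alpha})$.
\end{proof}

\section{Converse via the spectrum of a Gaussian kernel}
\label{sec:LB}

\subsection{A quadratic form attached to a mixture}

Let $g_\theta(x)=\sqrt{\phi(x-\theta)}$, a unit vector in $L^2(\R)$. Expanding the squares in the exponent shows that
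\[
g_\theta(x)g_\theta(y)=\phi\Big(\frac{x+y}2-\theta\Big)e^{-(x-y)^2/8}.
\]
Hence $K_P(x,y)=\int g_\theta(x)g_\theta(y)\,dP(\theta)$. For $u\in L^2(\R)$, Fubini's theorem gives
\begin{equation}
\label{eq:B}
B_P(u)\triangleq\int\langle u,g_\theta\rangle^2\,dP(\theta)=\iint K_P(x,y)u(x)u(y)\,dx\,dy .
\end{equation}
The integrals converge absolutely because $\langle|u|,g_\theta\rangle\le\|u\|$.

\begin{lemma}
\label{lem:form}
For all distributions $P,Q$ and all $u\in L^2(\R)$,
\[
|B_P(u)-B_Q(u)|\le4\,\TV(f_P,f_Q)\,\|u\|^2 .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:B}, bound $e^{-(x-y)^2/8}$ by one and substitute $y=2z-x$. This gives
\[
|B_P(u)-B_Q(u)|\le2\int|f_P(z)-f_Q(z)|\Big(\int|u(x)u(2z-x)|\,dx\Big)dz .
\]
The inner integral is at most $\|u\|^2$ by Cauchy--Schwarz.
\end{proof}

\subsection{Gaussian mixing distributions}

For $\sigma>0$ write
\[
G=N(0,\sigma^2),\qquad s=\sqrt{1+\sigma^2},\qquad r=\frac{s-1}{s+1}\in(0,1),\qquad h(x)=e^{-x^2/(4s)}.
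\]
Let $V_m=\{ph:\ p\text{ a real polynomial of degree at most }m\}$, a subspace of $L^2(\R)$ of dimension $m+1$.

\begin{lemma}
\label{lem:spectrum}
For all $u\in V_m$, we have $B_G(u)\ge(1-r)r^m\|u\|^2$.
\end{lemma}

\begin{proof}
Since $f_G$ is the $N(0,s^2)$ density,
\[
K_G(x,y)=\frac1{s\sqrt{2\pi}}\exp\Big(-\frac{(x+y)^2+s^2(x-y)^2}{8s^2}\Big).
\]
Complete the square:
\[
(x+y)^2+s^2(x-y)^2+2sy^2=2sx^2+\big((s+1)y-(s-1)x\big)^2 .
\]
As $1+r=\frac{2s}{s+1}$, this says that $K_G(x,y)h(y)=\frac1s\,h(x)\,\phi\big(\frac{y-rx}{1+r}\big)$. Also $\frac{1+r}{s}=1-r$. So the integral operator $T$ with kernel $K_G$ satisfies
\[
T(ph)(x)=(1-r)\,h(x)\,\E\,p\big(rx+(1+r)Z\big).
\]
Thus $T$ maps $V_m$ to itself. In the basis $h,xh,\dots,x^mh$ it is triangular, with diagonal entries $(1-r)r^k$ for $0\le k\le m$. It is also self-adjoint on $V_m$, because $K_G$ is symmetric. Hence $B_G(u)=\langle u,Tu\rangle$ is at least $\|u\|^2$ times the smallest eigenvalue, $(1-r)r^m$.
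\end{proof}

The two lemmas give \eqref{eq:intro-key}, in the following slightly more general form.

\begin{theorem}
\label{thm:key}
Let $P$ be a distribution with $P\ge wG$ as measures, where $0<w\le1$. For every $m\ge1$ and $Q\in\calA_m$,
\[
\TV(f_P,f_Q)\ge\frac w4(1-r)r^m\ge\frac{w}{4(1+\sigma)}\Big(1+\frac2\sigma\Big)^{-2m}.
\]
\end{theorem}

\begin{proof}
Since $\dim V_m=m+1$, some unit vector $u\in V_m$ is orthogonal to $g_\theta$ for every atom $\theta$ of $Q$. By \eqref{eq:B}, $B_Q(u)=0$ and $B_P(u)\ge wB_G(u)$. Lemmas~\ref{lem:form} and~\ref{lem:spectrum} give the first inequality. The second follows from $1-r=\frac2{1+s}$, $r=\frac{\sigma^2}{(1+s)^2}$ and $s\le1+\sigma$.
\end{proof}

\subsection{Compactly supported and sub-Weibull distributions}

It remains to fit a Gaussian of small weight inside the family.

\begin{proof}[Proof of the lower bound in \eqref{eq:goal}]
Put
\[
\eta=\frac{1-2c_1}4,\qquad w=e^{-\eta L},\qquad M=\beta(\eta L)^{1/\alpha},\qquad\sigma=\frac M{\sqrt{2L}} .
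\]
Let $P'=(1-w)\delta_0+wN(0,\sigma^2)$, and obtain $P$ from $P'$ by moving all mass outside $[-M,M]$ to the origin. Then $P\in\calP_\alpha(\beta)$. For $\alpha=\infty$ this holds because $M=\beta$, and for $\alpha<\infty$ because
\[
\int e^{(|\theta|/\beta)^\alpha}\,dP(\theta)\le1+we^{\eta L}=2 .
\]
The mass moved is at most $2e^{-M^2/(2\sigma^2)}=2\epsilon$, so $\TV(f_P,f_{P'})\le2\epsilon$.

Suppose that $Q\in\calA_m$ and $d(f_Q,f_P)\le\epsilon$. Theorem~\ref{thm:key} applied to $P'$, the triangle inequality and Assumption~\ref{as:d} give
\[
\frac{w}{4(1+\sigma)}\Big(1+\frac2\sigma\Big)^{-2m}\le2\epsilon+\sqrt{\epsilon/c}\le(2+c^{-1/2})\,e^{-L/2}.
\]
Since $2L>1$, $\eta<1$ and $\beta\le e^{c_1L}$, we have $1+\sigma\le e^{c_1L}(1+L^{1/\alpha})$. Taking logarithms and using $\frac12-c_1-\eta=\eta$, we find
\[
2m\log\Big(1+\frac{2\sqrt{2L}}M\Big)\ge\eta L-\log(1+L^{1/\alpha})-\log(8+4c^{-1/2}).
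\]
The right side is at least $\eta L/2$ once $L\ge L_0$, where $L_0$ depends only on $\alpha,c_1,c$. Together with $m\ge1$, this gives
\[
m\gtrsim R\big(L,M/(2\sqrt2)\big)\asymp_\alpha R(L,\beta L^{1/\alpha}).
\]
If instead $\log2\le L<L_0$, then $\beta\le e^{c_1L_0}$. So $R(L,\beta L^{1/\alpha})\lesssim_\alpha1$, and $m\ge1$ suffices.
\end{proof}

This completes the proof of \eqref{eq:goal}, and with it the proofs of Theorems~\ref{thm:bdd} and~\ref{thm:tail}.

\section{Applications and extensions}
\label{sec:app}

\paragraph{Constellations for Gaussian channels.}
Let $C=\frac12\log(1+\sigma^2)$. Let $C_m$ be the supremum of the mutual information $I(X;X+Z)$ over inputs $X$, independent of $Z$, that take at most $m$ values and satisfy $\E X^2\le\sigma^2$. The gap $C-C_m$ was studied in \cite{WV10,MWY}.

\begin{corollary}
For all $m\ge1$ and $\sigma>0$, we have $C-C_m\ge\frac18(1-r)^2r^{2m}$.
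\end{corollary}

\begin{proof}
For an admissible input $X\sim Q$,
\[
C-I(X;X+Z)=\KL(f_Q\|f_G)+\frac{\sigma^2-\E X^2}{2s^2}\ge\KL(f_Q\|f_G).
\]
Apply Pinsker's inequality $\KL\ge2\,\TV^2$ and Theorem~\ref{thm:key} with $P=G$ and $w=1$.
\end{proof}

\paragraph{Signed weights.}
The proofs of Lemma~\ref{lem:form} and Theorem~\ref{thm:key} use neither the signs nor the sum of the weights of $Q$. Hence, for arbitrary real $a_j$ and $\theta_j$,
\[
\int\Big|f_G(x)-\sum_{j=1}^ma_j\phi(x-\theta_j)\Big|\,dx\ge\tfrac12(1-r)r^m .
\]

\end{document}
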